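# A Continuous, Fully Abstract Model of Sequential Probabilistic and Non-Deterministic Call-by-Push-Value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous domain models of higher-order probabilistic languages have been made inequationally fully abstract by enlarging the language with statistical termination testers and parallel if. We show that the language can be left as it is. We consider call-by-push-value with recursive types, where probabilistic and demonic choice mix freely at all types. We construct a model that is defined without reference to terms, interprets every computation type as a countably based bc-domain, and is inequationally fully abstract. It is the largest fully abstract extensional model. The classical tool for such results, definable finite projections, does not exist here. We replace it by a compactness theorem: once every call is made to fail with a small probability, the programs of each type form a totally bounded family. The definable elements are then dense in the Lawson topology, and this suffices.

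## 1 Introduction

Does a sequential higher-order language with probabilistic and non-deterministic choice have a fully abstract model made of continuous domains? For PCF, which has neither kind of choice, Milner built one from algebraic domains [19], and O'Hearn and Riecke described it without using syntax [20].

With probabilities, the two requirements pull in opposite directions. Continuity was long obstructed by the Jung–Tix problem [13], which has now been solved [3, 25]. Those solutions, like Goubault-Larrecq's earlier call-by-push-value model [10], admit *all* Scott-continuous maps. One such map succeeds exactly when its argument terminates with probability above $1/4$. No sequential program computes it, and full abstraction fails. In [10], full abstraction is recovered by adding these *statistical termination testers*, and parallel if, to the language.

If we remove the undefinable maps instead, we lose the step functions, which are the usual witnesses of continuity. Milner's remedy was to use definable projections with finite range. That remedy is gone too: a definable map from $[0,1]$ to itself with finite range is constant.

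Our approach is to *discount* programs, so that each call and each callback fails with a small probability. A sequential context cannot profit from running a discounted program very many times, so all contexts are uniformly Lipschitz on discounted arguments. By the Arzelà–Ascoli theorem, this makes every type compact. Demonic choice turns compactness into domain-theoretic continuity. We obtain the following.

**Main Theorem.** *Call-by-push-value with recursion, recursive types, probabilistic choice and demonic choice has an adequate model, defined without reference to terms, in which:*

1. *every computation type is a countably based bc-domain, and every value type is a countably based continuous dcpo;*
2. *the definable elements are dense in the Lawson topology of every computation type;*
3. *$M\precsim N$ in the contextual preorder if and only if $\llbracket M\rrbracket\le\llbracket N\rrbracket$.*

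*Every fully abstract extensional model embeds in this one. The same statements hold if angelic choice is added to the language.*

**Outline.** Sections 2 and 3 discuss earlier work and fix terminology. Section 4 defines the language and the model, and Section 5 proves adequacy. Section 6 introduces discounts and proves compactness. Continuity is proved in Section 7, density and full abstraction in Section 8, and maximality in Section 9. Section 10 lists what remains open.

## 2 Related Work

Call-by-push-value is due to Levy [17]. The closest work to ours is [10], which follows a similar study of PCF with angelic choice [9]. From [10] we take the insight that demonic choice makes computation types continuous. Our language is not literally the one of [10]. There, probabilistic choice is confined to separate types of distributions. Here a single type former carries both effects, so computations may branch on random outcomes. Our language is essentially that of Ehrhard and Tasson [7], with demonic choice added.

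Each effect is well understood on its own. For probabilistic choice there are game models [2, 4]. There are also probabilistic coherence spaces, which are continuous and equationally fully abstract [6, 7], but not inequationally so. For non-determinism there are games [11] and bidomains [16]. The combination has been studied by operational methods [1]. As far as we know, no fully abstract model other than a quotient of the syntax was available for a pure sequential higher-order language with recursion and both effects.

Sieber used logical relations to express sequentiality [23]. The relations of varying arity that we use come from Jung and Tiuryn [12] and from O'Hearn and Riecke [20]. See [18, 21] for call-by-value, and [14] for effects without recursion. The treatments of recursion in [18, 20, 21] approximate types by finite ones, which is what fails here. Our relations at computation types are $\top\top$-liftings with several parameters, after Katsumata [15].

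Discounting goes back to Shapley [22]. Ehrhard introduced it for program distances, under the name of *tamed* contexts, and proved a Lipschitz estimate for probabilistic coherence spaces [5]. Lemma 6.2 is the counterpart of that estimate. We derive it from a logical relation, since demonic choice destroys the power series on which his proof rests. Section 7 adapts the classical argument that a compact semilattice with small subsemilattices is continuous [8, VI-3].

## 3 Preliminaries

Our reference for domain theory is [8]. A *bc-domain* is a pointed continuous dcpo in which every non-empty subset has an infimum. Its *Lawson topology* is generated by the Scott-open sets and the complements of principal filters. That topology is compact Hausdorff.

We write $\|f-g\|$ for the supremum distance between $[0,1]$-valued functions. A uniform limit of Scott-continuous $[0,1]$-valued functions is Scott-continuous. We use two further classical facts.

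**(AA)** If $X$ is a totally bounded metric space, every family of $L$-Lipschitz maps $X\to[0,1]$ is totally bounded for $\|\cdot\|$. On such a family, the topologies of pointwise and uniform convergence agree.

**(SP)** [24] Let $\mathbf C$ be enriched over pointed dcpos and strict maps, with a zero object and with bilimits of $\omega$-chains of embedding–projection pairs. For every locally continuous functor $\Phi:\mathbf C^{op}\times\mathbf C\to\mathbf C$, there is an object $D\cong\Phi(D,D)$ on which the maps $p_0=\bot$ and $p_{d+1}=\Phi(p_d,p_d)$ increase to the identity.

## 4 The Language

### 4.1 Types and their Semantics

Value types $\sigma,\theta$ and computation types $\tau$ are given by
$$\sigma::=1\mid\sigma\times\sigma\mid\sigma+\sigma\mid U\tau\mid\alpha\mid\mu\alpha.\sigma,\qquad \tau::=F\sigma\mid\sigma\to\tau .$$
From now on all types are closed. We put
$$\arg(F\sigma)=1,\quad \operatorname{res}(F\sigma)=\sigma,\quad \arg(\sigma\to\tau)=\sigma\times\arg\tau,\quad \operatorname{res}(\sigma\to\tau)=\operatorname{res}\tau .$$

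*Patterns* are built from distinct variables and $*$ by pairing, $\mathtt{inl}$, $\mathtt{inr}$ and $\mathtt{fold}$. A *shape* is a pattern, up to renaming, whose variables all have types of the form $U\tau$. These variables are its *holes*. The *size* of a shape is its number of $\mathtt{fold}$s. Each value type has finitely many shapes of each size.

A computation will denote a function that maps arguments and a continuation to a probability of success. We keep only those functions that respect all constraints of the following kind.

**Definition 4.1.** A *frame* consists of:

- a category of *worlds*, with a functor $w\mapsto|w|$ to non-empty finite sets;
- a set of *poles*. A pole $S$ has a non-empty finite index set $J$. It assigns to each world a topologically closed set $S(w)\subseteq[0,1]^{|w|\times J}$ that contains $0$ and is closed under midpoints and binary minima. For each morphism $w'\to w$, reindexing maps $S(w)$ into $S(w')$.

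We consider frames with at most $2^{\aleph_0}$ worlds, morphisms and poles, up to isomorphism, so that they form a set. Indices $i$ range over the current world and indices $j$ over $J$. Tuples are silently reindexed along morphisms. Each $S(w)$ is closed under directed suprema and under scaling by $r\in[0,1]$.

A tuple $(r_i)\in[0,1]^{|w|}$ is a *multiplier* at $w$ if $(r_ia_{ij})\in S(w')$ for every $w'\to w$, every pole $S$, and every $a\in S(w')$.

A *relational dcpo* is a pointed dcpo $D$ together with, for every frame and world $w$, a set of tuples in $D^{|w|}$, called *related at $w$*. These sets must contain the constant tuples and be closed under directed suprema and reindexing.

We seek relational dcpos $\llbracket\tau\rrbracket$ that satisfy the clauses below. All function spaces are ordered pointwise.

**Values.** $\llbracket\sigma\rrbracket$ consists of the shapes of type $\sigma$, with each hole of type $U\tau$ filled by an element of $\llbracket\tau\rrbracket$. Values of different shapes are incomparable, and values of the same shape are compared hole by hole. A tuple is related if its members have the same shape and are related in each hole.

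**Continuations.** $\sigma^\perp$ consists of the Scott-continuous maps $k:\llbracket\sigma\rrbracket\to[0,1]$ that send related tuples to multipliers, in every frame. A tuple $(k_{ij})$ is *$S$-related* at $w$ if $(k_{ij}(u_i))\in S(w')$ for every $w'\to w$ and every $u$ related at $w'$.

**Stacks.** A stack of type $\tau$ is a pair $(v,k)\in\llbracket\arg\tau\rrbracket\times(\operatorname{res}\tau)^\perp$. A tuple $s_{ij}=(v_i,k_{ij})$ is $S$-related if $v$ is related and $k$ is $S$-related.

**Computations.** $\llbracket\tau\rrbracket$ consists of the Scott-continuous maps $x$ from stacks to $[0,1]$ such that $(x(s_{ij}))\in S(w)$ whenever $s$ is $S$-related at $w$, in any frame. A tuple $(x_i)$ is related at $w$ if $(x_i(s_{ij}))\in S(w')$ for every $w'\to w$, every pole $S$, and every $s$ that is $S$-related at $w'$.

For types without $\mu$, this is a definition by induction. In general it is a system of domain equations.

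**Proposition 4.2.** *The clauses have a solution in which the maps defined by $p_0x=0$ and $(p_{d+1}x)(v,k)=x(p_dv,\,k\circ p_d)$ increase to the identity. Here $p_d$ acts on values hole by hole.*

*Proof.* Take as morphisms of relational dcpos the strict Scott-continuous maps that preserve related tuples. Bilimits are computed as for dcpos, a tuple being related when all its projections are. Let $\mathbf C$ be the category of families of relational dcpos indexed by computation types.

Use one such family to interpret arguments and another to interpret results. The last clause then yields a relational dcpo, because poles contain $0$ and are closed under directed suprema. Morphisms $f,g$ act by $x\mapsto\big((v,k)\mapsto x(fv,k\circ g)\big)$. This is well defined because $(v,k)\mapsto(fv,k\circ g)$ preserves stacks and $S$-related tuples. The resulting functor is locally continuous, so (SP) applies. ∎

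We fix this solution.

**Lemma 4.3.** *Let $x\in\llbracket\tau\rrbracket$.*

1. *We have $x(v,rk)=r\,x(v,k)$ for $r\in[0,1]$, and $|x(v,k)-x(v,k')|\le\|k-k'\|$.*
2. *If $(x_i)$ and $(v_i)$ are related at $w$ and $k$ is a continuation, then $(x_i(v_i,k))$ is a multiplier at $w$. In particular, $v\mapsto x(v,k)$ is a continuation.*
3. *We have $1^\perp=[0,1]$ and $\llbracket F1\rrbracket\cong[0,1]$. The map $x\mapsto x(\langle-,*\rangle,1)$ is an isomorphism $\llbracket\sigma\to F1\rrbracket\cong\sigma^\perp$.*

*Proof.* 1. Use a frame with a single one-point world and $J=\{1,2\}$. For the pole $\{(a,ra)\mid a\in[0,1]\}$, the pair $(k,rk)$ is related. For the pole $\{(a,b)\mid |a-b|\le\varepsilon\}$, the pair $(k,k')$ is related when $\|k-k'\|\le\varepsilon$.

2. Let $w'\to w$ and $a\in S(w')$. Since $k$ sends related tuples to multipliers, $(a_{ij}k)$ is $S$-related at $w'$. Hence $(x_i(v_i,a_{ij}k))\in S(w')$. By item 1, this tuple is $(a_{ij}x_i(v_i,k))$.

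3. Constant tuples are multipliers, and the $S$-related tuples in $1^\perp$ are the elements of $S(w)$. The rest follows from item 1 and the definitions. ∎

### 4.2 Syntax

Values and computations are
$$V::=x\mid *\mid\langle V,V\rangle\mid\mathtt{inl}\,V\mid\mathtt{inr}\,V\mid\mathtt{fold}\,V\mid\mathtt{thunk}\,M,$$
$$\begin{aligned}M,N::={}&\mathtt{produce}\,V\mid M\ \mathtt{to}\ x\ \mathtt{in}\ N\mid\lambda x.M\mid MV\mid\mathtt{force}\,V\mid\mathtt{rec}\,x.M\\&\mid\mathtt{match}\ V\ \{P_1\mapsto M_1,\dots,P_m\mapsto M_m\}\mid M\oplus N\mid M\sqcap N .\end{aligned}$$
Typing is as usual [17]. In $\mathtt{rec}\,x.M:\tau$, the variable $x$ has type $U\tau$. Fair choice $\oplus$ and demonic choice $\sqcap$ are available at every computation type. A match takes the first branch whose pattern $P_l$ applies, and fails if there is none. We write $\Omega$ for the empty match. For dyadic $q\in[0,1]$, we write $q\cdot M$ for a term built from $\oplus$ and $\Omega$ that runs $M$ with probability $q$.

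To add angelic choice, interpret it by $\max$ and require poles to be closed under binary maxima. Every pole used below then has that property, and the proofs are unchanged.

### 4.3 Denotational Semantics

Value constructors and matching have their evident meaning, and $\mathtt{thunk}$ and $\mathtt{force}$ are identities. A failed match denotes $0$, and $\mathtt{rec}$ denotes a least fixed point. The choices $\oplus$ and $\sqcap$ denote pointwise midpoint and minimum. The remaining clauses are:
$$\begin{aligned}
\llbracket\mathtt{produce}\,V\rrbracket\rho\,(*,k)&=k(\llbracket V\rrbracket\rho),\\
\llbracket M\ \mathtt{to}\ x\ \mathtt{in}\ N\rrbracket\rho\,(s)&=\llbracket M\rrbracket\rho\,\big(*,\ u\mapsto\llbracket N\rrbracket\rho[x\mapsto u](s)\big),\\
\llbracket\lambda x.M\rrbracket\rho\,(\langle u,v\rangle,k)&=\llbracket M\rrbracket\rho[x\mapsto u]\,(v,k),\\
\llbracket MV\rrbracket\rho\,(v,k)&=\llbracket M\rrbracket\rho\,(\langle\llbracket V\rrbracket\rho,v\rangle,k).
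\end{aligned}$$

**Lemma 4.4.** *Every term denotes a Scott-continuous map from environments to the interpretation of its type. This map preserves related tuples.*

*Proof.* We argue by induction on terms. For a computation $M$, we show that $\llbracket M\rrbracket\rho(s)$ is Scott-continuous in $(\rho,s)$, and that $(\llbracket M\rrbracket\rho_i(s_{ij}))\in S(w)$ when $\rho$ is related and $s$ is $S$-related at $w$. Taking $\rho$ constant then gives $\llbracket M\rrbracket\rho\in\llbracket\tau\rrbracket$.

For $M\ \mathtt{to}\ x\ \mathtt{in}\ N$, the map $u\mapsto\llbracket N\rrbracket\rho[x\mapsto u](s)$ is a continuation, by the induction hypothesis and Lemma 4.3(2). For tuples $\rho_i$ and $s_{ij}$, these continuations form an $S$-related tuple, again by the hypothesis on $N$. We conclude by the hypothesis on $M$.

For a match, related values have the same shape and so select the same branch. The choices use the closure properties of poles. Recursion uses closure under $0$ and directed suprema. The other cases are instances of the definitions. ∎

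### 4.4 Operational Semantics

Evaluation contexts are $K::=[\,]\mid K[\_\,V]\mid K[\_\ \mathtt{to}\ x\ \mathtt{in}\ N]$, with final type $F1$. A *configuration* is a closed, well-typed pair $K\cdot M$. A successful match steps to its branch. The other steps are:
$$\begin{aligned}
K\cdot MV&\to K[\_\,V]\cdot M, & K[\_\,V]\cdot\lambda x.M&\to K\cdot M[V/x],\\
K\cdot(M\ \mathtt{to}\ x\ \mathtt{in}\ N)&\to K[\_\ \mathtt{to}\ x\ \mathtt{in}\ N]\cdot M, & K[\_\ \mathtt{to}\ x\ \mathtt{in}\ N]\cdot\mathtt{produce}\,V&\to K\cdot N[V/x],\\
K\cdot\mathtt{force}(\mathtt{thunk}\,M)&\to K\cdot M, & K\cdot\mathtt{rec}\,x.M&\to K\cdot M[\mathtt{thunk}(\mathtt{rec}\,x.M)/x].
\end{aligned}$$

The probability of must-termination, $\Pr$, is the least $[0,1]$-valued function on configurations such that:

- $\Pr(c)=\Pr(c')$ when $c\to c'$;
- $\Pr([\,]\cdot\mathtt{produce}\,*)=1$, and $\Pr$ is $0$ at a failed match;
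- $\Pr(K\cdot M\oplus N)$ is the midpoint, and $\Pr(K\cdot M\sqcap N)$ the minimum, of $\Pr(K\cdot M)$ and $\Pr(K\cdot N)$.

We abbreviate $\Pr([\,]\cdot M)$ to $\Pr(M)$. The *contextual preorder* is defined by $M\precsim N$ if $\Pr(C[M])\le\Pr(C[N])$ for all closing program contexts $C$ of type $F1$.

## 5 Soundness and Adequacy

**Proposition 5.1.** *For closed $M:F1$, we have $\Pr(M)=\llbracket M\rrbracket(*,1)$.*

*Proof.* Interpret evaluation contexts as stacks by the clauses of Section 4.3, starting from $\llbracket[\,]\rrbracket=(*,1)$. Put $\operatorname{val}(K\cdot M)=\llbracket M\rrbracket(\llbracket K\rrbracket)$. By the usual substitution lemma, $\operatorname{val}$ satisfies the equations that define $\Pr$. Hence $\Pr\le\operatorname{val}$.

For dyadic $q<1$, let $\operatorname{val}_q(c)$ be the value of $c$ after every subterm $\mathtt{force}\,V$ has been replaced by $q\cdot\mathtt{force}\,V$. This function satisfies the same equations, except that a forcing step multiplies it by $q$.

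Give weight $2$ to each computation constructor of a configuration that is not under a $\mathtt{thunk}$. Give an additional weight $1$ to each layer of its evaluation context. Every choice, and every step other than forcing, decreases the total weight.

Let $\Delta=\sup_c\max(0,\operatorname{val}_q(c)-\Pr(c))$. Induction on the weight gives $\operatorname{val}_q(c)-\Pr(c)\le q\Delta$. Indeed, a forcing step gives this bound directly, and the other equations preserve it. Thus $\Delta=0$ and $\operatorname{val}_q\le\Pr$. All semantic clauses are Scott-continuous, so $\operatorname{val}_q$ increases to $\operatorname{val}$ as $q$ increases to $1$. ∎

Since the semantics is compositional and monotone, $\llbracket M\rrbracket\le\llbracket N\rrbracket$ implies $M\precsim N$.

A *test* of type $\sigma$ is a closed term $C:\sigma\to F1$. By Lemma 4.3(3), it denotes a continuation, which we write $u\mapsto C(u)$.

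## 6 Discounts

### 6.1 The Lipschitz Estimate

For $n\ge1$, let $q_n=1-2^{-n}$. For $d\ge0$, we define the *discount* $t_{n,d}$ on all types by induction on $d$. It acts on values hole by hole. On computations and continuations, $t_{n,0}\,x=0$ and
$$(t_{n,d}\,k)(v)=k(t_{n,d}\,v),\qquad (t_{n,d+1}\,x)(v,k)=q_n\,x(t_{n,d}\,v,\ t_{n,d}\,k)$$
when $v$ has size at most $n$. For larger $v$, both expressions are $0$.

**Lemma 6.1.** *Discounts are well defined, Scott-continuous and non-expansive, and they commute with each other. They increase with $n$ and $d$, and their supremum is the identity. On computations they are definable, and $t_{n,d}\,x=q_ny$ for some element $y$ of the model.*

*Proof.* The term for $t_{n,0}$ is $\Omega$. The term for $t_{n,d+1}\,x$ is $q_n\cdot M$, where $M$ does the following:

1. it matches its arguments against the finitely many shapes of size at most $n$, and applies $t_{n,d}$ in each hole;
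2. it calls $x$ on the resulting arguments;
3. it treats the result as in step 1.

By Lemma 4.4, discounts preserve the model and its related tuples, so they also map continuations to continuations. Non-expansiveness is clear. Commutation and monotonicity follow by induction on $d$. So does $\sup_nt_{n,d}=p_d$ on computations, and Proposition 4.2 then gives the supremum. ∎

For values, let $\|u-u'\|$ be $1$ if the shapes differ. Otherwise let it be the largest distance between corresponding holes, or $0$ if there are no holes.

**Lemma 6.2.** *Let $0<q<1$. Let $u,u'\in\llbracket\sigma\rrbracket$ have all their holes filled with elements of the form $qy$, with $y$ in the model. Then every $k\in\sigma^\perp$ satisfies*
$$|k(u)-k(u')|\le\frac{\|u-u'\|}{1-q}.$$

*Proof.* We may assume that the shapes agree. Let $\eta$ be the right-hand side. Take the frame with a single two-point world and the single pole $S=\{(a,b)\mid|a-b|\le\eta\}$.

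Let $qy$ and $qy'$ fill corresponding holes, and let $(s,s')$ be an $S$-related pair of stacks. Since $y$ is in the model, $|y(s)-y(s')|\le\eta$. Therefore
$$|qy(s)-qy'(s')|\le q\eta+\|qy-qy'\|\le q\eta+(1-q)\eta=\eta .$$
So $(u,u')$ is related, and $(k(u),k(u'))$ is a multiplier. Apply it to $(1,1)\in S$. ∎

For example, a continuation of type $UF1$ is a map $[0,1]\to[0,1]$ that is Lipschitz on every interval $[0,q]$ with $q<1$. If its range is finite, it is constant on $[0,1)$, hence on $[0,1]$ by Scott continuity. In particular, the model contains no statistical termination tester.

### 6.2 Compactness

For $t=t_{n,d}$, let $X_t(\sigma)$ be the set of values $tv$, with $v\in\llbracket\sigma\rrbracket$ of size at most $n$. A stack is *$t$-tame* if it has the form $(u,tk)$ with $u\in X_t(\arg\tau)$. It is *tame* if it is $t$-tame for some $t$.

Every stack is a directed supremum of tame stacks. Hence the order of $\llbracket\tau\rrbracket$ is determined on tame stacks. By Lemmas 4.3, 6.1 and 6.2, every $x\in\llbracket\tau\rrbracket$ satisfies
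$$|x(u,k)-x(u',k')|\le2^n\|u-u'\|+\|k-k'\|\qquad\text{for }u,u'\in X_t(\arg\tau).\tag{1}$$

**Lemma 6.3.** *For every discount $t$, the sets $t\llbracket\tau\rrbracket$, $X_t(\sigma)$ and $t(\sigma^\perp)$ are totally bounded.*

*Proof.* We use induction on $d$, for all types at once. For $d=0$, the set $t\llbracket\tau\rrbracket$ is $\{0\}$.

Suppose that all sets $t_{n,d}\llbracket\tau\rrbracket$ are totally bounded, and put $t=t_{n,d}$. Then $X_t(\sigma)$ is totally bounded, being a finite union of finite products of such sets. Next, $\|tk-tk'\|$ is the supremum distance between $k$ and $k'$ on $X_t(\sigma)$. So $t(\sigma^\perp)$ is totally bounded, by Lemma 6.2 and (AA).

Finally, $\|t_{n,d+1}x-t_{n,d+1}x'\|$ is $q_n$ times the supremum distance between $x$ and $x'$ on $t$-tame stacks. These stacks form a totally bounded set, so (1) and (AA) complete the induction. ∎

Give $\llbracket\tau\rrbracket$ and $\sigma^\perp$ the topology defined by the pseudometrics $\|tx-tx'\|$, where $t$ ranges over all discounts. There are countably many of them and they separate points, so this topology is metrizable. The isomorphism $\llbracket\sigma\to F1\rrbracket\cong\sigma^\perp$ is a homeomorphism. Give $\llbracket\sigma\rrbracket$ the disjoint sum, over shapes, of the product topologies.

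**Proposition 6.4.**

1. *The topology of $\llbracket\tau\rrbracket$ is that of pointwise convergence on tame stacks.*
2. *For $t=t_{n,d}$, the maps $(x,v,k)\mapsto x(tv,tk)$ and $(k,v)\mapsto k(tv)$ are jointly continuous when $v$ ranges over values of size at most $n$.*
3. *$\llbracket\tau\rrbracket$ is compact.*

*Proof.* Items 1 and 2 follow from (1), Lemmas 6.2 and 6.3, and (AA).

For item 3, take a sequence $(x_m)$. By Lemma 6.3 and diagonalization, we may assume that $tx_m$ converges uniformly to some function $x^t$, for every $t$. Each $x^t$ is Scott-continuous. It belongs to $\llbracket\tau\rrbracket$ because poles are closed.

The $x^t$ form a directed family; let $x$ be its supremum. For discounts $t$ and $t'$, Lemma 6.1 gives
$$t(x^{t'})=\lim_m tt'x_m=\lim_m t'tx_m=t'(x^t).$$
Taking the supremum over $t'$, we obtain $tx=x^t$. Hence $x_m\to x$. ∎

## 7 Continuity

This is the only place where demonic choice is essential.

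**Theorem 7.1.** *Every $\llbracket\tau\rrbracket$ is a countably based bc-domain, and its Lawson topology is the topology of Proposition 6.4. Every $\llbracket\sigma\rrbracket$ is a countably based continuous dcpo.*

*Proof.* Let $X\subseteq\llbracket\tau\rrbracket$ be non-empty. The minima of its non-empty finite subsets lie in $\llbracket\tau\rrbracket$ and form a decreasing net. By compactness, this net has a cluster point $b$, and
$$b(s)=\inf_{x\in X}x(s)\qquad\text{for every tame }s.\tag{2}$$
Since tame stacks determine the order, $b$ is the infimum of $X$.

By Lemma 6.3, there is a countable set $Z$ of tame stacks that is dense among the $t$-tame stacks, for each $t$. For a finite set $E\subseteq Z$ and a map $r:E\to\mathbb Q$, define
$$b_{E,r}=\inf\{z\in\llbracket\tau\rrbracket\mid z(s)\ge r(s)\text{ for all }s\in E\},$$
provided the set is non-empty. By (2), $b_{E,r}(s)\ge r(s)$ on $E$.

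Fix $x$, and consider the pairs $(E,r)$ with $r(s)<x(s)$ on $E$. Directed suprema are pointwise. So any directed family with supremum above $x$ has a member that exceeds $r$ on $E$, and that member lies above $b_{E,r}$. Thus $b_{E,r}\ll x$.

These elements $b_{E,r}$ form a directed family. Its supremum agrees with $x$ on $Z$, hence on all tame stacks by (1), hence everywhere. So the elements $b_{E,r}$ form a countable basis.

For tame $s$, the set $\{z\mid z(s)>a\}$ is Scott-open. By (2), the set $\{z\mid z(s)\ge a\}$ is empty or a principal filter. Our topology is therefore coarser than the Lawson topology. Both are compact Hausdorff, so they coincide.

Finally, $\llbracket\sigma\rrbracket$ is a countable disjoint sum of finite products of domains $\llbracket\tau\rrbracket$. ∎

Since constant tuples are related, currying identifies $\llbracket\sigma\to\tau\rrbracket$ with the Scott-continuous maps $\llbracket\sigma\rrbracket\to\llbracket\tau\rrbracket$ that preserve related tuples. Finite products of the domains $\llbracket\tau\rrbracket$, with these maps, thus form a Cartesian-closed category of bc-domains. It is not a full subcategory of dcpos.

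## 8 Full Abstraction

We cannot expect the basis just constructed to be definable. We show instead that the definable elements are topologically dense.

### 8.1 The Frame of Definable Tuples

A world $w$ of this frame consists of a finite set $\Gamma$ of variables of thunk types and a non-empty finite family $(\rho_i)_{i\in|w|}$ of environments for $\Gamma$. If $\Gamma\subseteq\Gamma'$, a morphism $w'\to w$ is a map $\pi:|w'|\to|w|$ such that each $\rho'_i$ extends $\rho_{\pi(i)}$.

There is one pole for each value type $\theta$ and each non-empty finite family $(h_j)_{j\in J}$ in $\theta^\perp$. It is given by
$$S(w)=\text{the closure of }\big\{\big(\llbracket N\rrbracket\rho_i\,(*,h_j)\big)_{i,j}\ \big|\ \Gamma\vdash N:F\theta\big\}.$$
The terms $\Omega$, $N\oplus N'$ and $N\sqcap N'$ give the required closure properties. Compact metrizable spaces have at most $2^{\aleph_0}$ points, so this is one of the frames used to define the model.

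For a type $A$, let $\operatorname{Def}_A(w)$ be the closure in $\llbracket A\rrbracket^{|w|}$ of the tuples $(\llbracket M\rrbracket\rho_i)_i$, where $\Gamma\vdash M:A$. These sets are stable under reindexing. A tuple of values is in $\operatorname{Def}_\sigma(w)$ exactly when its members have the same shape and each hole gives a tuple in the corresponding set $\operatorname{Def}_\tau(w)$.

**Lemma 8.1.** *Let $S$ be the pole given by $\theta$ and $(h_j)$.*

1. *If $u\in\operatorname{Def}_\theta(w)$, then $(h_j(u_i))\in S(w)$.*
2. *Let $\varphi_{ij}:\llbracket\sigma\rrbracket\to[0,1]$ be maps such that*
$$(\varphi_{ij}(u_i))\in S(w')\quad\text{for all }w'\to w\text{ and }u\in\operatorname{Def}_\sigma(w').\tag{3}$$
*For every finite $E\subseteq\llbracket\sigma\rrbracket$ and $\varepsilon>0$, there is a term $\Gamma,y:\sigma\vdash N:F\theta$ such that*
$$\big|\varphi_{ij}(e)-\llbracket N\rrbracket\rho_i[y\mapsto e]\,(*,h_j)\big|\le\varepsilon\quad\text{for all }i,j\text{ and }e\in E .$$
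3. *Let $\varphi_{ij}\in(\operatorname{res}\tau)^\perp$ satisfy (3), and let $x\in\operatorname{Def}_\tau(w)$ and $v\in\operatorname{Def}_{\arg\tau}(w)$. Then $(x_i(v_i,\varphi_{ij}))\in S(w)$.*

*Proof.* 1. If $u$ is defined by a value $V$, then $(h_j(tu_i))$ is in $S(w)$, using the term $\mathtt{produce}\,(tV)$. By Proposition 6.4(2), the same holds for every $u\in\operatorname{Def}_\theta(w)$ and all large $t$. Take the supremum over $t$.

2. Let $P$ be a shape occurring in $E$, and let $E_P$ be the set of elements of $E$ with that shape. Extend $\Gamma$ by the holes of $P$. Form the world $w'$ indexed by $|w|\times E_P$, whose environment at $(i,e)$ extends $\rho_i$ by the contents of $e$.

The value $P$ defines the tuple $(i,e)\mapsto e$. By (3), the tuple $(\varphi_{ij}(e))$ is in $S(w')$, so some term $N_P$ approximates it within $\varepsilon$. Let $N$ match $y$ against these finitely many shapes and run the corresponding $N_P$.

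3. By Scott continuity, it is enough to show that $(x_i(tv_i,t\varphi_{ij}))\in S(w)$ for all large $t=t_{n,d}$. Since $S(w)$ is closed, Proposition 6.4(2) allows us to assume that $x$ and $v$ are defined by terms $M$ and $V$.

Choose a finite $\varepsilon$-net $E$ in $X_t(\operatorname{res}\tau)$, and take $N$ as in item 2. The maps
$$\psi_{ij}(u)=\llbracket N\rrbracket\rho_i[y\mapsto u](*,h_j)$$
are continuations. Both $\varphi_{ij}$ and $\psi_{ij}$ are $2^n$-Lipschitz on $X_t(\operatorname{res}\tau)$, so
$$\|t\varphi_{ij}-t\psi_{ij}\|\le(1+2^{n+1})\varepsilon .$$

The tuple $(x_i(tv_i,t\psi_{ij}))$ lies in $S(w)$. It is given by the term that applies $M$ to the components of $tV$, fails if the result has size above $n$, and otherwise discounts the result and runs $N$. By Lemma 4.3(1), it is within $(1+2^{n+1})\varepsilon$ of the required tuple. Let $\varepsilon$ tend to $0$. ∎

### 8.2 Density

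**Proposition 8.2.** *In this frame, the tuples of type $A$ related at $w$ are exactly the elements of $\operatorname{Def}_A(w)$.*

*Proof.* Fix $n$. We prove the following by induction on $d$, for all types and worlds:

- **(a)** $t_{n,d}$ maps related tuples into $\operatorname{Def}$;
- **(b)** $t_{n,d}$ maps $\operatorname{Def}$ to related tuples.

At each $d$, the statements for value types follow from those for computation types. The case $d=0$ is trivial. Put $t=t_{n,d}$ and $t^+=t_{n,d+1}$. Tuples of values of size above $n$ only produce the tuple $0$, which lies in every pole, so we leave them aside.

*Step for (a).* Let $x$ be related at $w$, of type $\tau$. Take any finite family $(h_j)$ in $(\operatorname{res}\tau)^\perp$, and let $S$ be its pole.

The tuple $(th_j)$ is $S$-related at every world. Indeed, if $u$ is related, then $tu\in\operatorname{Def}$ by (a), and Lemma 8.1(1) applies.

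Put $\varphi_{ij}(v)=(t^+x_i)(v,h_j)$. If $v\in\operatorname{Def}_{\arg\tau}(w')$, then $tv$ is related by (b). Hence
$$(\varphi_{ij}(v_i))=q_n\big(x_i(tv_i,th_j)\big)\in S(w').$$
So $\varphi$ satisfies (3). Apply Lemma 8.1(2) and abstract over the arguments. This gives terms that approximate $t^+x$ arbitrarily well on any set $E\times\{h_j\mid j\in J\}$ with $E$ finite. Every finite set of stacks lies in such a product. By Proposition 6.4(1), $t^+x\in\operatorname{Def}_\tau(w)$.

*Step for (b).* Let $x\in\operatorname{Def}_\tau(w)$, let $w'\to w$, and let $(v_i,k_{ij})$ be $S$-related at $w'$. By (a), $tv\in\operatorname{Def}$. By (b), the continuations $tk_{ij}$ satisfy (3) at $w'$. Lemma 8.1(3) gives $(x_i(tv_i,tk_{ij}))\in S(w')$. Scaling by $q_n$ shows that $t^+x$ is related.

Finally, the discounts of a tuple converge to it, both in the topology and as a directed supremum. The sets $\operatorname{Def}$ are closed, and related tuples are closed under directed suprema. The proposition follows. ∎

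**Theorem 8.3 (Density).** *Every value and every computation of the model is a limit of denotations of closed terms. Every continuation is a limit of tests.*

*Proof.* Apply Proposition 8.2 to the one-point world with no variables, at which every element is related. For continuations, use the type $\sigma\to F1$. ∎

### 8.3 Full Abstraction

**Theorem 8.4.** *For computations $M$ and $N$ of the same type, $M\precsim N$ if and only if $\llbracket M\rrbracket\le\llbracket N\rrbracket$.*

*Proof.* One direction was proved in Section 5. For the other, abstract over the free variables, so that $M$ and $N$ are closed.

Suppose that $\llbracket M\rrbracket(v,k)>\llbracket N\rrbracket(v,k)$. By Scott continuity and monotonicity,
$$\llbracket M\rrbracket(tv,tk)>\llbracket N\rrbracket(tv,tk)$$
for some large discount $t$. By Theorem 8.3 and Proposition 6.4(2), this inequality persists when $v$ and $k$ are replaced by a suitable closed value and a suitable test.

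The discounted stack is then the denotation of an evaluation context. By adequacy, that context separates $M$ from $N$. ∎

The frame of Section 8.1 may be restricted to $\mathtt{rec}$-free terms. It may also be restricted to any set of types containing $1$ and closed under $\times$, $+$, $U$, $F$, $\to$, taking components, and unfolding. The proofs are the same. In particular, the theorem also holds for the simply typed fragment with natural numbers.

## 9 The Largest Fully Abstract Model

We first record two consequences of density.

**Lemma 9.1.**

1. *For $u,u'\in\llbracket\sigma\rrbracket$, we have $u\le u'$ if and only if $C(u)\le C(u')$ for all tests $C$.*
2. *If tests $C$ and $C'$ satisfy $\Pr(CV)\le\Pr(C'V)$ for all closed values $V$, then $C\precsim C'$.*

*Proof.* 1. Tests are monotone. If $u\not\le u'$, some continuation $k$ has $k(u)>k(u')$: either recognize the shape of $u$, or evaluate one hole at a fixed stack, using Lemma 4.3(2). Then $k(tu)>k(tu')$ for large $t$. Approximate $k$ by a test, and precompose that test with $t$.

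2. By adequacy, density and Proposition 6.4(2), $C(tu)\le C'(tu)$ for every $u$ and all large $t$. Take the supremum over $t$. ∎

An *extensional model* $\mathcal M$ has the same form as ours, but its continuations and computations may be any sets of Scott-continuous maps, subject to these conditions:

- order and directed suprema are pointwise;
- the clauses of Section 4.3 are well defined;
- computations satisfy $x(v,rk)=r\,x(v,k)$, and Lemma 4.3(3) holds;
- discounts increase to the identity.

The proof of Proposition 5.1 shows that every such model is adequate.

**Theorem 9.2.** *Let $\mathcal M$ be an inequationally fully abstract extensional model. There are Scott-continuous order embeddings $e$ of its types into ours that preserve the denotations of closed terms and satisfy*
$$e(x)(e(v),e(k))=x(v,k).$$
*Their images are dense, so they are isomorphisms exactly when their images are closed.*

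*Proof.* Let $u$ be a value of $\mathcal M$. Let $C_1,\dots,C_m$ be tests, and put $c_l=C_l(u)$, computed in $\mathcal M$. We claim that $\sum_l(\Pr(C_lV)-c_l)^2$ can be made arbitrarily small by choosing a closed value $V$.

Otherwise there are non-negative dyadic numbers $c'_l$ and a dyadic $\delta>0$ with
$$\sum_l(\Pr(C_lV)-c'_l)^2\ \ge\ \delta\ >\ \sum_l(c_l-c'_l)^2\qquad\text{for all closed }V.$$
So the inequality
$$\delta+2\sum_l c'_l\,C_l(y)\ \le\ \sum_l\big(C_l(y)^2+c_l'^{\,2}\big)$$
holds at every closed value $y=V$ and fails at $y=u$. After scaling by a power of $1/2$, both sides are tests, with squares implemented by sequencing. By Lemma 9.1(2), these tests are contextually ordered. They are not ordered in $\mathcal M$, which contradicts full abstraction.

There are countably many tests, so there are closed values $V_m$ with $\Pr(CV_m)\to C(u)$ for every test $C$. Eventually the $V_m$ have the shape of $u$. By compactness, we may assume that $\llbracket V_m\rrbracket$ converges in our model, to a value that we call $e(u)$.

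For large $t$, Proposition 6.4(2) gives
$$C(tu)=\lim_m\Pr(C(tV_m))=C(t\,e(u)).$$
Taking the supremum over $t$, we obtain $C(u)=C(e(u))$ for all tests $C$.

By Lemma 9.1(1), this property determines $e(u)$. It follows that $e$ is Scott-continuous, acts hole by hole, and preserves the denotations of closed values. Extend $e$ to computations through the types $U\tau$, and to continuations through the types $U(\sigma\to F1)$.

Now take the test on triples $\langle x,v,k\rangle$ that calls $x$ on $v$ and passes the result to $k$. It yields $x(v,k)=e(x)(e(v),e(k))$. Since $\mathcal M$ is ordered pointwise, $e$ reflects the order. Its image contains the definable elements, so it is dense by Theorem 8.3. ∎

Together with Proposition 5.1 and Theorems 7.1, 8.3 and 8.4, this proves the Main Theorem.

## 10 Conclusion and Open Problems

Statistical termination testers and parallel operators are not the price of a continuous, fully abstract semantics for probabilistic and demonic choice. The sequential language already has one, and it is canonical. Sequentiality supplies equicontinuity, and demonic choice supplies the infima from which a basis is built.

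We leave three questions open.

1. Is every element a *directed supremum* of definable elements? Our basis consists of infima, and we have only shown that its members are limits of definable elements. A positive answer would make the embeddings of Theorem 9.2 onto, and would give a uniqueness theorem as strong as Milner's.
2. Does continuity survive when demonic choice is removed from the language, and minima from the definition of poles? Compactness and full abstraction do, but the proof of Theorem 7.1 does not.
3. How much of the model is computable? Like the model of [20], it is defined by quantifying over all frames, and we make no claim that it is effectively presented.
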